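\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\fg{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\HS{{\rm HS}}
\def\Pf{{\rm Pf}}
\def\Ad{{\rm Ad}}
\def\ind{{\rm ind}\,}
\def\spn{{\rm span}}

\begin{document}

\title{Canonical pairs of observables \\ and Hardy's theorem on connected nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
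\maketitle

\begin{abstract}
In this paper we determine the connected nilpotent Lie groups on which Hardy's uncertainty principle holds. Baklouti and Kaniuth showed that the principle fails if the group has a square integrable irreducible representation, and that there is no other obstruction when all coadjoint orbits are flat. We prove that there is no other obstruction in general. The known proofs localize along a non-compact central subgroup. Instead, we show that every continuous coordinate of the Plancherel measure, central or not, satisfies the canonical commutation relation with a linear coordinate on the group. As a result, the same groups are also characterized by a theorem of Beurling type, and by a Heisenberg inequality whose constant is given by the index of the Lie algebra.
\end{abstract}

\section{Introduction}

In this paper we study how fast a function on a connected nilpotent Lie group $G$ and its Fourier transform can decay at the same time. The transform is defined as follows. Let $\fg$ be the Lie algebra of $G$. Each irreducible unitary representation of $G$ corresponds to a coadjoint orbit in $\fg^*$, and a choice of basis singles out one point $\xi$ in each orbit. Denote the representation by $\pi_\xi$. The Fourier transform of $f\in L^1(G)$ is the operator valued function
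\[
\xi\mapsto \pi_\xi(f)=\int_G f(x)\pi_\xi(x)\,dx .
\]
Fix a Euclidean norm on $\fg$, use the dual norm on $\fg^*$, and put $\norm{x}=\min\{\abs{X}\ |\ \exp X=x\}$ for $x\in G$. One says that \emph{Hardy's theorem holds for $G$} if, whenever $\alpha,\beta>0$ and $\alpha\beta>1$, the bounds
\begin{equation}
\abs{f(x)}\leq Ce^{-\pi\alpha\norm{x}^2}\quad,\quad \norm{\pi_\xi(f)}_{\HS}\leq Ce^{-\pi\beta\abs{\xi}^2}
\label{eq:Hardy}
\end{equation}
force $f=0$. Here $\HS$ denotes the Hilbert--Schmidt norm. We make the choice of the points $\xi$ precise in Subsection \ref{sub:framework}.

For $G=\RR$ this is the theorem of Hardy \cite{Hardy}. Analogues were proved for the Heisenberg groups in \cite{SST}, for stratified groups of step two in \cite{ACDS}, and for all simply connected nilpotent groups by Kaniuth and Kumar \cite{KK}. Baklouti and Kaniuth \cite{BK} extended the theorem to connected nilpotent groups with non-compact center, and Sharma and Kumar \cite{SK} relaxed the decay assumptions for these groups. When the center is compact the theorem may fail. It was shown in \cite{BK} that it fails whenever $G$ has a square integrable irreducible representation. The converse was proved there under the assumption that the coadjoint orbits are flat, namely affine subspaces. The general case was left open, and as far as we know it has remained so.

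Our goal is to prove the converse for every connected nilpotent Lie group. Let $K$ be the maximal compact subgroup of $G$, and let $\ind\fg$ be the minimal codimension of a coadjoint orbit. We show in Theorem \ref{thm:main} that
\[
\text{Hardy's theorem holds for }G\iff G\text{ has no square integrable irreducible representation}
\]
and that both statements are equivalent to $\ind\fg>\dim K$. On the remaining groups, every solution of (\ref{eq:Hardy}) with $\alpha\beta>1$ lies in the discrete part of $L^2(G)$. The same proof gives an $L^2$ theorem of Beurling type, and a Heisenberg inequality with constant $(\ind\fg-\dim K)/4\pi$. Theorems of Beurling and Heisenberg type were obtained by Smaoui for simply connected groups \cite{Sm1} and for groups with non-compact center \cite{Sm2} respectively.

In Section \ref{sec:Fourier} we describe the Plancherel measure of $G$, one character of $K$ at a time. In Section \ref{sec:observables} we construct the observables and prove their commutation relation, which is the main step. In Section \ref{sec:uncertainty} we deduce the uncertainty principles and give examples.

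\subsection{Motivation for using non-central observables}

Let us recall why a non-compact center helps. Suppose that $X_1$ generates a closed non-compact central subgroup. Each $\pi_\xi$ acts on this subgroup by the character $e^{2\pi i t\xi(X_1)}$. Therefore, the restriction of the autocorrelation of $f$ to the subgroup is a function on $\RR$, whose Fourier transform is the distribution of the energy of $f$ in the variable $\xi(X_1)$. Both functions inherit Gaussian decay from (\ref{eq:Hardy}), and the classical theorem applies. This is the approach of \cite{KK}.

If the center is compact, the central variables are discrete, and this argument gives nothing. When $G$ has no square integrable representation, the dual of $G$ still has continuous variables. However, if the orbits are curved, these variables are nonlinear functions on $\fg^*$, and are not the frequencies of any one parameter subgroup. Our point is that no subgroup is needed. It is enough to find a function $q$ on $G$, such that multiplication by $e^{2\pi i sq}$ translates the variable in question.

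\subsection{Heuristic derivation of the observables}
\label{sub:heuristic}

The following example serves only as an illustration. Consider the Lie algebra with basis $X_1,\ldots,X_4$ and brackets $[X_4,X_3]=X_2$, $[X_4,X_2]=X_1$. Let $G$ be the quotient of the simply connected group by $\exp(\ZZ X_1)$, so the center of $G$ is a circle. Write $\eta_i=\eta(X_i)$ for $\eta\in\fg^*$. The orbits on which $\eta_1$ is a non-zero integer $k$ are the parabolic cylinders
\[
\eta_1=k\quad,\quad \eta_3-\frac{\eta_2^2}{2k}=\lambda .
\]
The chosen point of such an orbit is $\xi=(k,0,\lambda,0)$. Hence, the second bound in (\ref{eq:Hardy}) says that $f$ has Gaussian decay in $\lambda$.

The variable $\lambda$ is the spectral variable of an operator of Schr\"odinger type, and not of a vector field. Still, it has the form $\eta_3$ plus a function of the earlier coordinates. Multiplying $f$ by $e^{-2\pi i sx_3}$ translates $\eta_3$ and leaves $\eta_1,\eta_2$ unchanged, so it translates $\lambda$ by $s$. Thus, $x_3$ and $\lambda$ should behave like position and momentum on the line.

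In this example $X_1,X_2,X_3$ span an abelian ideal, so $\eta_1,\eta_2,\eta_3$ are ordinary frequencies. In general there is no such abelian ideal. What remains true is the triangular form of the orbits, and we show below that this suffices. The triangular form is classical \cite{Puk,CG}, and has been used for Paley--Wiener theorems, see e.g.\ \cite{LR}. The passage from a translation property to the line is the Stone--von Neumann--Mackey argument \cite{Mackey}, which we recall next.

\subsection{Canonical pairs}

By an observable we mean a self-adjoint operator in a separable Hilbert space $\cH$.

\begin{definition}
Two observables $Q,P$ in $\cH$ form a \textbf{canonical pair} if
\begin{equation}
e^{2\pi i sQ}\,m(P)\,e^{-2\pi i sQ}=m(P+s)
\label{eq:CCR}
\end{equation}
for every $s\in\RR$ and every bounded Borel function $m$ on $\RR$.
\end{definition}

For $h$ on $\RR$ we write $\hat h(\lambda)=\int h(t)e^{2\pi i\lambda t}dt$. We use two known results. The first is the Stone--von Neumann theorem (see \cite{Mackey} or \cite[Theorem 1.50]{Folland}). The second is a special case of the extension of Beurling's theorem due to Bonami, Demange and Jaming \cite[Theorem 1.1]{BDJ}.

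\begin{theorem}
\label{thm:SvN}
Let $Q,P$ be a canonical pair in $\cH$. Then there exist a Hilbert space $\cK$ and a unitary map $\cH\rightarrow L^2(\RR;\cK)$, under which $Q$ multiplies $h(t)$ by $t$, and $P$ multiplies $\hat h(\lambda)$ by $\lambda$.
\end{theorem}

\begin{theorem}
\label{thm:BDJ}
Let $h\in L^2(\RR)$ satisfy
\[
\iint \frac{|h(t)|\,|\hat h(\lambda)|\,e^{2\pi\abs{t\lambda}}}{(1+\abs{t}+\abs{\lambda})^2}\,dt\,d\lambda<\infty .
\]
Then $h(t)=ce^{-\pi at^2}$ for some $c\in\mathbb{C}$ and $a>0$.
\end{theorem}

Together they give uncertainty principles for any canonical pair.

\begin{proposition}
\label{prop:abstract}
Let $Q,P$ be a canonical pair in $\cH$, and let $a_f,b_f$ be the spectral measures of $f\in\cH$ with respect to $Q,P$ respectively.
\begin{enumerate}
\item If $\iint e^{4\pi\abs{t\lambda}}\,da_f(t)\,db_f(\lambda)<\infty$, then $f=0$.
\item If $f$ is in the domains of $Q$ and $P$, then $\norm{f}^2\leq 4\pi\norm{Qf}\norm{Pf}$.
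\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:SvN}, and by choosing an orthonormal basis of $\cK$, there are $h_1,h_2,\ldots\in L^2(\RR)$ such that $da_f=\sum_l|h_l|^2dt$ and $db_f=\sum_l|\hat h_l|^2d\lambda$.

Under the assumption in 1, each function $|h_l(t)|\,|\hat h_l(\lambda)|\,e^{2\pi\abs{t\lambda}}$ is in $L^2(\RR^2)$. So is $(1+\abs{t}+\abs{\lambda})^{-2}$. By the Cauchy--Schwarz inequality and Theorem \ref{thm:BDJ}, $h_l(t)=ce^{-\pi at^2}$. In this case
\[
|h_l(t)|^2|\hat h_l(\lambda)|^2e^{4\pi\abs{t\lambda}}=\abs{c}^4a^{-1}e^{-2\pi(a^{1/2}\abs{t}-a^{-1/2}\abs{\lambda})^2},
\]
which is integrable only if $c=0$.

For 2, sum the classical inequality $\|h_l\|^2\leq4\pi\|th_l\|\,\|\lambda\hat h_l\|$ over $l$, and use the Cauchy--Schwarz inequality.
\end{proof}

\section{The Fourier transform framework}
\label{sec:Fourier}

\subsection{Definition of the framework}
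\label{sub:framework}

We begin by fixing notation. The facts about nilpotent groups that we quote can be found in \cite{CG}.

\begin{assumption}
\label{ass}
Throughout the paper we use the following setting.
\begin{enumerate}
\item $G=\tilde G/\exp\Lambda$, where $\tilde G$ is a simply connected nilpotent Lie group with Lie algebra $\fg$ of dimension $n$, and $\Lambda$ is a discrete subgroup of the center of $\fg$. Every connected nilpotent Lie group has this form. The exponential map identifies $G$ with $\fg/\Lambda$ as a manifold, and identifies Haar measure with Lebesgue measure.
\item $\fk$ is the linear span of $\Lambda$, and $d=\dim\fk$. The central torus $K=\exp\fk$ is the maximal compact subgroup of $G$.
\item $X_1,\ldots,X_n$ is a strong Malcev basis of $\fg$, with dual basis $X_1^*,\ldots,X_n^*$. Namely, each $\fg_j=\spn\{X_1,\ldots,X_j\}$ is an ideal. By nilpotency,
\begin{equation}
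[\fg,\fg_j]\subset\fg_{j-1}.
\label{eq:flag}
\end{equation}
\item $\fg$ carries an arbitrary Euclidean norm, and $\fg^*$ carries the dual norm and inner product. In addition to $\norm{x}$ we use the distance to $K$,
\[
\rho(x)=\min\{\abs{X}\ |\ \exp X\in xK\}.
\]
The function $\rho$ is $K$-invariant, and $\rho(x)^2\leq\norm{x}^2\leq\rho(x)^2+c$ for some constant $c$.
\end{enumerate}
\end{assumption}

For $\eta\in\fg^*$, let $\cO_\eta$ be its coadjoint orbit, and let $\pi_\eta$ be the representation of $\tilde G$ assigned to $\cO_\eta$ by Kirillov's correspondence \cite{Kirillov}. We normalize it so that $\pi_\eta(\exp Z)=e^{2\pi i\eta(Z)}I$ for central $Z$. The irreducible representations of $G$ are the $\pi_\eta$ with $\eta$ in
\[
\Lambda^\perp=\{\eta\in\fg^*\ |\ \eta(\Lambda)\subset\ZZ\}.
\]
Put $\fg(\eta)=\{X\in\fg\ |\ \eta([X,\fg])=0\}$, so that $\ind\fg=\min_\eta\dim\fg(\eta)$. The set of \textbf{jump indices} of $\eta$ is
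\[
e(\eta)=\{i\ |\ X_i\notin\fg_{i-1}+\fg(\eta)\}.
\]
It depends only on $\cO_\eta$. The orbits have the following triangular form, by the Chevalley--Rosenlicht theorem \cite[Section 3.1]{CG}.

\begin{theorem}
\label{thm:CR}
Let $e=e(\eta)$. The map $\zeta\mapsto z(\zeta)=(\zeta(X_i))_{i\in e}$ is a bijection of $\cO_\eta$ onto $\RR^e$. On $\cO_\eta$, each coordinate $\zeta(X_j)$ is a polynomial in those $\zeta(X_i)$ with $i\in e$ and $i\leq j$.
\end{theorem}

Thus $\cO_\eta$ contains exactly one point that vanishes on $X_i$ for all $i\in e(\eta)$. We denote it by $\sigma(\eta)$. Since the coadjoint action is polynomial, the map $\sigma$ is semi-algebraic, and in particular Borel. The set $W=\sigma(\Lambda^\perp)$ is the standard \textbf{cross section}, and we identify it with the unitary dual of $G$.

The group $G$ is unimodular and of type I. Hence \cite[Section 18.8]{Dixmier}, there is a unique measure $\mu$ on $W$, the Plancherel measure, such that
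\begin{equation}
\norm{f}_2^2=\int_W\norm{\pi_\xi(f)}_\HS^2\,d\mu(\xi)\quad,\quad f\in L^1(G)\cap L^2(G).
\label{eq:Plancherel}
\end{equation}
The Fourier transform extends to a unitary map of $L^2(G)$ onto the direct integral of the spaces of Hilbert--Schmidt operators, and we keep the notation $\pi_\xi(f)$ for this extension. Moreover, $\pi_\xi$ is square integrable if and only if $\xi$ is an atom of $\mu$. The \textbf{discrete part} of $L^2(G)$ consists of the functions whose Fourier transform is carried by the atoms.

\begin{definition}
\label{def:Hardy}
\textbf{Hardy's theorem holds for $G$} if, for all $\alpha,\beta>0$ with $\alpha\beta>1$, every measurable $f$ that satisfies (\ref{eq:Hardy}) for almost every $x\in G$ and $\mu$-almost every $\xi\in W$ vanishes almost everywhere.
\end{definition}

\begin{remark}
If $G$ is simply connected, $\mu$ is carried by the orbits in general position, and Definition \ref{def:Hardy} is the usual one. Otherwise, orbits with different jump indices may all carry Plancherel mass, and all of them have to be tested. For example, in Subsection \ref{sub:heuristic} every function on $G/K$ has $\pi_\xi(f)=0$ whenever $\xi(X_1)\neq0$.
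\end{remark}

The basis can be adapted to $\fk$ without changing $W$. Indeed, discard each $X_i$ that belongs to $\fg_{i-1}+\fk$, and put a basis of $\fk$ in front of the remaining vectors. The result is again a strong Malcev basis. Since $\fk\subset\fg(\eta)$, for every $\eta$ the same vectors carry the jump indices in the two bases, so $\sigma$ is unchanged. From now on we assume that
\[
\fk=\fg_d .
\]
We normalize Haar measure as the product of the probability measure on $\fk/\Lambda$ and $dx_{d+1}\cdots dx_n$.

\subsection{Analysis of the cross section}

For a character $\chi$ of $K$, consider the affine subspace
\[
A_\chi=\{\eta\in\fg^*\ |\ e^{2\pi i\eta(Z)}=\chi(\exp Z)\text{ for all }Z\in\fk\}.
\]
It is invariant under the coadjoint action, and $\Lambda^\perp$ is the disjoint union of the spaces $A_\chi$. We use $\eta_i=\eta(X_i)$, $i>d$, as coordinates on $A_\chi$, and write $d\eta=d\eta_{d+1}\cdots d\eta_n$.

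The number of jump indices of $\eta$ up to $j$ is the rank of the matrix $\big(\eta([X_i,X_l])\big)_{i\leq j,\ l\leq n}$. Let $U_\chi$ be the subset of $A_\chi$ on which all of these $n$ ranks are maximal. It is invariant, Zariski open and non-empty, so it has full measure in $A_\chi$. All points of $U_\chi$ have the same set of jump indices, denoted by $e_\chi$. We put
\[
T_\chi=\{d+1,\ldots,n\}\setminus e_\chi\quad,\quad r(\chi)=\#T_\chi\quad,\quad V_\chi=\spn\{X_j^*\ |\ j\in T_\chi\},
\]
and call the elements of $T_\chi$ the \textbf{free indices}. The set $W_\chi=\sigma(U_\chi)$ is the intersection of $U_\chi$ with a translate of $V_\chi$. We give it the measure $d\xi=\prod_{j\in T_\chi}d\xi_j$, which is a unit point mass if $r(\chi)=0$.

The next lemma says that $\sigma$ commutes with translations in a free direction, up to the later coordinates.

\begin{lemma}
\label{lem:shift}
Let $j\in T_\chi$, and let $\varphi\in V_\chi$ vanish on $\fg_{j-1}$. If $\eta,\eta'\in U_\chi$ satisfy $\eta'=\eta+\varphi$ on $\fg_j$, then
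\[
\sigma(\eta')=\sigma(\eta)+\varphi\quad\text{on }\fg_j .
\]
\end{lemma}

\begin{proof}
Choose $g\in G$ with $\Ad^*(g)\eta=\sigma(\eta)$, and put $\zeta=\Ad^*(g)\eta'$. By (\ref{eq:flag}), $\Ad(g^{-1})X-X\in\fg_{j-1}$ for $X\in\fg_j$. Hence $\Ad^*(g)\varphi=\varphi$ on $\fg_j$. Since $\fg_j$ is an ideal, it follows that
\[
\zeta=\sigma(\eta)+\varphi\quad\text{on }\fg_j .
\]
Both $\sigma(\eta)$ and $\varphi$ vanish on $X_i$ for $i\in e_\chi$. Thus $\zeta$ and $\sigma(\eta')$ are two points of $\cO_{\eta'}$ that vanish on $X_i$ for all $i\in e_\chi$ with $i\leq j$. By Theorem \ref{thm:CR} they agree on $\fg_j$.
\end{proof}

\subsection{The Plancherel measure}

For $F\in C_c^\infty(G)$, we denote the Fourier transform of $F\circ\exp$ on the abelian group $\fg/\Lambda$ by
\[
\widehat F(\eta)=\int_{\fg/\Lambda}F(\exp X)e^{2\pi i\eta(X)}dX\quad,\quad\eta\in\Lambda^\perp .
\]
It decreases rapidly. Kirillov's character formula \cite[Section 4.2]{CG} states that
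\begin{equation}
{\rm Tr}\,\pi_\xi(F)=\int_{\cO_\xi}\widehat F\,d\nu_\xi ,
\label{eq:character}
\end{equation}
where $\nu_\xi$ is the symplectic volume of the orbit. The formula is usually stated for $\tilde G$. It passes to $G$ by writing $F$ as the periodization of a function in $C_c^\infty(\tilde G)$.

Let $\Pf_\chi(\eta)$ be the Pfaffian of the matrix $B=\big(\eta([X_i,X_l])\big)_{i,l\in e_\chi}$, with the value $1$ if $e_\chi$ is empty. It is a polynomial in $\eta$. For $\xi\in W_\chi$ we have
\begin{equation}
d\nu_\xi=\abs{\Pf_\chi(\xi)}^{-1}dz
\label{eq:Liouville}
\end{equation}
in the coordinates of Theorem \ref{thm:CR}. Indeed, at $\eta\in\cO_\xi$ the vectors $X_i$, $i\in e_\chi$, form a basis of the tangent space $\fg/\fg(\eta)$. In this basis the symplectic volume has density $\abs{\Pf_\chi(\eta)}\neq0$, and the differential of $z$ is $\pm B$, with determinant $\Pf_\chi(\eta)^2$. So the density of $\nu_\xi$ with respect to $dz$ is $\abs{\Pf_\chi(\eta)}^{-1}$. This density is constant, since $G$ preserves $\nu_\xi$, and acts on the coordinates $z$ by triangular maps with unit diagonal.

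The following is Kirillov's derivation of the Plancherel formula, carried out on $A_\chi$. We include it since we need the intermediate identity (\ref{eq:energy}). For $f\in C_c^\infty(G)$, denote the autocorrelation of $f$ by
\[
F_f(x)=\int_Gf(xy)\overline{f(y)}\,dy .
\]

\begin{proposition}
\label{prop:Plancherel}
The Plancherel measure is carried by the union of the sets $W_\chi$, and on $W_\chi$ it is $d\mu=\abs{\Pf_\chi(\xi)}d\xi$. For every $f\in C_c^\infty(G)$ and every bounded Borel function $m$ on $W_\chi$,
\begin{equation}
\int_{W_\chi}m(\xi)\norm{\pi_\xi(f)}_\HS^2\abs{\Pf_\chi(\xi)}d\xi=\int_{A_\chi}m\big(\sigma(\eta)\big)\widehat{F_f}(\eta)\,d\eta .
\label{eq:energy}
\end{equation}
\end{proposition}

\begin{proof}
On $U_\chi$ consider the new coordinates $y_i=\eta_i$ for $i\in e_\chi$, and $y_j=\sigma(\eta)(X_j)$ for $j\in T_\chi$. They map $U_\chi$ bijectively onto $W_\chi\times\RR^{e_\chi}$, and map $\cO_\xi$ onto $\{\xi\}\times\RR^{e_\chi}$. By Lemma \ref{lem:shift}, with $\varphi$ a multiple of $X_j^*$, the difference $y_j-\eta_j$ is a Borel function of $\eta_{d+1},\ldots,\eta_{j-1}$ alone. So the change of variables is a composition of shears, and preserves Lebesgue measure. With (\ref{eq:Liouville}) we get, for integrable $\psi$,
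\[
\int_{A_\chi}\psi\,d\eta=\int_{W_\chi}\Big(\int_{\cO_\xi}\psi\,d\nu_\xi\Big)\abs{\Pf_\chi(\xi)}d\xi .
\]
Take $\psi=(m\circ\sigma)\widehat{F_f}$. Since $\pi_\xi(F_f)=\pi_\xi(f)\pi_\xi(f)^*$, formula (\ref{eq:character}) gives (\ref{eq:energy}).

Now put $m=1$ and sum over $\chi$. By Fourier inversion on $\fg/\Lambda$, the right hand sides add up to the value of $F_f$ at the identity, which is $\norm{f}_2^2$. Thus the measures $\abs{\Pf_\chi}d\xi$ satisfy (\ref{eq:Plancherel}) for $f\in C_c^\infty(G)$. The identity extends to $L^1(G)\cap L^2(G)$ by approximating in both norms, and the uniqueness of $\mu$ completes the proof.
\end{proof}

Let $\cH_\chi$ be the space of all $f\in L^2(G)$ with $f(kx)=\overline{\chi(k)}f(x)$ for $k\in K$. The space $L^2(G)$ is the orthogonal sum of the spaces $\cH_\chi$, and the projection of $f$ upon $\cH_\chi$ is
\[
f_\chi(x)=\int_K\chi(k)f(kx)\,dk .
\]
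We have $\pi_\xi(f_\chi)=\pi_\xi(f)$ for $\xi\in A_\chi$, and $\pi_\xi(f_\chi)=0$ otherwise. Hence, the Fourier transform maps $\cH_\chi$ onto the part of the direct integral that lies over $W_\chi$. Note that $C_c^\infty(G)\cap\cH_\chi$ is dense in $\cH_\chi$, and that $f\mapsto f_\chi$ commutes with multiplication by $K$-invariant functions.

Proposition \ref{prop:Plancherel} also recovers the criterion of Moore and Wolf \cite{MW} for square integrability, in the following form.

\begin{corollary}
\label{cor:discrete}
The discrete part of $L^2(G)$ is the sum of the spaces $\cH_\chi$ with $r(\chi)=0$. Moreover,
\[
\min_\chi r(\chi)=\ind\fg-d .
\]
\end{corollary}

\begin{proof}
If $r(\chi)=0$ then $W_\chi$ is a single atom of $\mu$, and otherwise $\mu$ has no atoms in $W_\chi$. Next, $r(\chi)=\dim\fg(\eta)-d$ for $\eta\in U_\chi$, and this is the minimum of $\dim\fg(\eta)-d$ on $A_\chi$. The set $\Lambda^\perp$ is Zariski dense in $\fg^*$, so it meets the Zariski open set on which $\dim\fg(\eta)=\ind\fg$.
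\end{proof}

\section{The observables of a free index}
\label{sec:observables}

\subsection{Definition of the observables}

Fix a character $\chi$ with $r(\chi)\geq1$. Apply the Gram--Schmidt process to the vectors $X_j^*$, $j\in T_\chi$, in decreasing order of $j$. We obtain an orthonormal basis $\{u_j\}_{j\in T_\chi}$ of $V_\chi$ with the two properties
\begin{equation}
u_j\text{ vanishes on }\fg_{j-1}\quad,\quad u_j\text{ is orthogonal to every element of }V_\chi\text{ that vanishes on }\fg_j .
\label{eq:uj}
\end{equation}
Since $j>d$, the functional $u_j$ vanishes on $\fk$. Therefore
\[
q_j(\exp X)=u_j(X)
\]
is a well defined, smooth and $K$-invariant function on $G$. On the Fourier side we put $p_j(\xi)=\ip{\xi}{u_j}$. By Bessel's inequality,
\begin{equation}
\sum_{j\in T_\chi}q_j(x)^2\leq\rho(x)^2\quad,\quad\sum_{j\in T_\chi}p_j(\xi)^2\leq\abs{\xi}^2 .
\label{eq:Bessel}
\end{equation}

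\begin{definition}
Let $j\in T_\chi$. The \textbf{position observable} $Q_j$ is the self-adjoint operator in $\cH_\chi$ of multiplication by $q_j$. The \textbf{Plancherel observable} $P_j$ is the self-adjoint operator in $\cH_\chi$ that multiplies $\pi_\xi(f)$ by $p_j(\xi)$, for $\xi\in W_\chi$.
\end{definition}

In the example of Subsection \ref{sub:heuristic}, with the basis orthonormal and $k\neq0$, the only free index is $j=3$. There $q_3=x_3$ and $p_3=\lambda$.

\subsection{The canonical commutation relation}

The function $q_j$ is usually not a homomorphism of $G$, and multiplication by $e^{2\pi isq_j}$ mixes the representations $\pi_\xi$. Two facts make up for this. The function $q_j$ is additive along the normal subgroup $\exp\fg_j$, and the distribution of $P_j$ depends only on the autocorrelation along the same subgroup.

\begin{theorem}
\label{thm:CCR}
For every character $\chi$ of $K$ and every $j\in T_\chi$, the observables $Q_j,P_j$ form a canonical pair in $\cH_\chi$.
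\end{theorem}

\begin{proof}
We omit the subscript $j$ from $u_j,q_j,p_j,Q_j,P_j$. Let $s\in\RR$, let $m$ be a bounded Borel function on $\RR$, and let $f\in C_c^\infty(G)\cap\cH_\chi$. Then $f_s=e^{-2\pi isq}f$ is also in $C_c^\infty(G)\cap\cH_\chi$. By density and polarization, (\ref{eq:CCR}) follows once we show that
\begin{equation}
\ip{m(P)f_s}{f_s}=\ip{m(P+s)f}{f}.
\label{eq:goal}
\end{equation}

First we compare the autocorrelations of $f$ and $f_s$. Let $Y\in\fg_j$ and $X\in\fg$. By the Baker--Campbell--Hausdorff formula and (\ref{eq:flag}), $\exp Y\exp X=\exp(Y+X+Z)$ with $Z\in\fg_{j-1}$. Since $u$ vanishes on $\fg_{j-1}$,
\[
q\big((\exp Y)y\big)=u(Y)+q(y)\quad,\quad y\in G .
\]
Hence $F_{f_s}(\exp Y)=e^{-2\pi isu(Y)}F_f(\exp Y)$. In other words, the function $D\in C_c^\infty(G)$ defined by
\[
D(\exp X)=F_{f_s}(\exp X)-e^{-2\pi isu(X)}F_f(\exp X)
\]
vanishes on $\exp\fg_j$. Its transform is $\widehat D(\eta)=\widehat{F_{f_s}}(\eta)-\widehat{F_f}(\eta-su)$. Let $\fg_j^\perp=\spn\{X_{j+1}^*,\ldots,X_n^*\}$. Fourier inversion in the last $n-j$ variables gives, for every $\eta\in A_\chi$,
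\begin{equation}
\int_{\fg_j^\perp}\widehat D(\eta+\zeta)\,d\zeta=\int_{\fg_j/\Lambda}D(\exp Y)e^{2\pi i\eta(Y)}dY=0 .
\label{eq:slice}
\end{equation}

Next we study the function $\lambda(\eta)=p(\sigma(\eta))$ on $U_\chi$. Let $t\in\RR$, and suppose that $\eta,\eta'\in U_\chi$ satisfy $\eta'=\eta+tu$ on $\fg_j$. The vector $\sigma(\eta')-\sigma(\eta)-tu$ belongs to $V_\chi$, and by Lemma \ref{lem:shift} it vanishes on $\fg_j$. By (\ref{eq:uj}) it is orthogonal to $u$. Thus
\begin{equation}
\lambda(\eta')=\lambda(\eta)+t .
\label{eq:lambda}
\end{equation}

We use (\ref{eq:lambda}) twice. With $t=0$ it shows that $\lambda$ is constant on the intersection of $U_\chi$ with each coset of $\fg_j^\perp$. For almost every coset in $A_\chi$ this intersection has full measure. So by (\ref{eq:slice}) and Fubini's theorem,
\begin{equation}
\int_{A_\chi}m\big(\lambda(\eta)\big)\widehat D(\eta)\,d\eta=0 .
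\label{eq:zero}
\end{equation}
With $t=s$ it shows that $\lambda(\eta+su)=\lambda(\eta)+s$ for almost every $\eta\in A_\chi$. Now, by (\ref{eq:energy}) and (\ref{eq:zero}),
\begin{align*}
\ip{m(P)f_s}{f_s}&=\int_{A_\chi}m\big(\lambda(\eta)\big)\widehat{F_{f_s}}(\eta)\,d\eta
=\int_{A_\chi}m\big(\lambda(\eta)\big)\widehat{F_f}(\eta-su)\,d\eta\\
&=\int_{A_\chi}m\big(\lambda(\eta)+s\big)\widehat{F_f}(\eta)\,d\eta=\ip{m(P+s)f}{f},
\end{align*}
which is (\ref{eq:goal}).
\end{proof}

\begin{remark}
When $j\in T_\chi$ and $\fg_j$ is central, the restriction of $F_f$ to $\exp\fg_j$ is the kind of function used in \cite{KK}. In the proof above $\fg_j$ need not even be abelian, and no assumption is made on the shape of the orbits.
\end{remark}

\section{Uncertainty principles}
\label{sec:uncertainty}

\subsection{Localization in the continuous part}

By Theorem \ref{thm:CCR}, each component $f_\chi$ with $r(\chi)\geq1$ is subject to the uncertainty principles of the line. We first state the consequences for an arbitrary connected nilpotent group.

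\begin{theorem}
\label{thm:continuous}
Let $f\in L^2(G)$.
\begin{enumerate}
\item If $f$ satisfies (\ref{eq:Hardy}) almost everywhere, with $\alpha,\beta>0$ and $\alpha\beta>1$, then $f$ is in the discrete part of $L^2(G)$.
\item The same conclusion holds if
\begin{equation}
\int_W\int_G\abs{f(x)}^2\norm{\pi_\xi(f)}_\HS^2\,e^{4\pi\rho(x)\abs{\xi}}\,dx\,d\mu(\xi)<\infty .
\label{eq:Beurling}
\end{equation}
\item If both factors in
\[
\Delta(f)=\Big(\int_G\rho(x)^2\abs{f(x)}^2dx\Big)^{1/2}\Big(\int_W\abs{\xi}^2\norm{\pi_\xi(f)}_\HS^2\,d\mu(\xi)\Big)^{1/2}
\]
are finite, then
\begin{equation}
\Delta(f)\ \geq\ \frac{1}{4\pi}\sum_\chi r(\chi)\norm{f_\chi}_2^2\ \geq\ \frac{\ind\fg-\dim K}{4\pi}\norm{f}_2^2 .
\label{eq:Heisenberg}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
For 1 and 2, by Corollary \ref{cor:discrete} it is enough to show that $f_\chi=0$ whenever $r(\chi)\geq1$. Fix such a $\chi$ and any $j\in T_\chi$. Let $a$ and $b$ be the spectral measures of $f_\chi$ with respect to $Q_j$ and $P_j$. Since $q_j$ is $K$-invariant, for every Borel function $w\geq0$ we have
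\begin{equation}
\int w\,da\leq\int_Gw\big(q_j(x)\big)\abs{f(x)}^2dx\quad,\quad\int w\,db=\int_{W_\chi}w\big(p_j(\xi)\big)\norm{\pi_\xi(f)}_\HS^2\,d\mu(\xi).
\label{eq:marginals}
\end{equation}
By Theorem \ref{thm:CCR} and Proposition \ref{prop:abstract}, it is enough to show that
\begin{equation}
\iint e^{4\pi\abs{t\lambda}}\,da(t)\,db(\lambda)<\infty .
\label{eq:finite}
\end{equation}

In case 2, by (\ref{eq:marginals}) and (\ref{eq:Bessel}), the integral (\ref{eq:finite}) is at most the integral (\ref{eq:Beurling}).

In case 1, choose $0<\alpha'<\alpha$ and $0<\beta'<\beta$ with $\alpha'\beta'=1$. By (\ref{eq:marginals}), (\ref{eq:Bessel}) and Proposition \ref{prop:Plancherel},
\[
\int e^{2\pi\alpha't^2}da(t)\leq C^2\int_Ge^{-2\pi(\alpha-\alpha')\norm{x}^2}dx\quad,\quad
\int e^{2\pi\beta'\lambda^2}db(\lambda)\leq C^2\int_{W_\chi}e^{-2\pi(\beta-\beta')\abs{\xi}^2}\abs{\Pf_\chi(\xi)}d\xi .
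\]
Both integrals are finite, the second since $\Pf_\chi$ is a polynomial. Now (\ref{eq:finite}) follows from $2\abs{t\lambda}\leq\alpha't^2+\beta'\lambda^2$.

For 3, we have $\norm{f_\chi}^2\leq4\pi\norm{Q_jf_\chi}\norm{P_jf_\chi}$ for every $\chi$ and every $j\in T_\chi$. Summing over all pairs $(\chi,j)$, the Cauchy--Schwarz inequality and (\ref{eq:Bessel}) give
\[
\frac{1}{4\pi}\sum_\chi r(\chi)\norm{f_\chi}^2\leq\Big(\sum_\chi\norm{\rho f_\chi}^2\Big)^{1/2}\Big(\sum_\chi\int_{W_\chi}\abs{\xi}^2\norm{\pi_\xi(f)}_\HS^2\,d\mu(\xi)\Big)^{1/2}.
\]
Since $\rho$ is $K$-invariant, the right hand side is $\Delta(f)$. The second inequality in (\ref{eq:Heisenberg}) is Corollary \ref{cor:discrete}.
\end{proof}

\subsection{Characterization of the groups that satisfy Hardy's theorem}

In the discrete part there is no continuous variable, and a function can be as localized as we like. For Hardy's theorem this is the observation of \cite{BK}. Combining it with Theorem \ref{thm:continuous} we obtain our main result.

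\begin{theorem}
\label{thm:main}
Let $G$ be a connected nilpotent Lie group, with maximal compact subgroup $K$. For any strong Malcev basis and any Euclidean norm, the following are equivalent.
\begin{enumerate}
\item $G$ has no square integrable irreducible representation.
\item $\ind\fg>\dim K$.
\item Hardy's theorem holds for $G$.
\item The only $f\in L^2(G)$ that satisfies (\ref{eq:Beurling}) is $f=0$.
\item There is a constant $c>0$ such that $\Delta(f)\geq c\norm{f}_2^2$ whenever the two factors of $\Delta(f)$ are finite.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:discrete}, each of 1 and 2 says that $r(\chi)\geq1$ for all $\chi$. In this case the discrete part of $L^2(G)$ is trivial, and 3, 4 and 5 follow from Theorem \ref{thm:continuous}.

Conversely, suppose that $r(\chi)=0$ for some $\chi$. Then $A_\chi$ is a single orbit by Theorem \ref{thm:CR}, and $W\cap A_\chi$ is a single point $\xi_0$. Given $\epsilon>0$, let $\phi\neq0$ be a smooth function on the orthogonal complement of $\fk$ in $\fg$, supported in the ball of radius $\epsilon$. Define
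\[
f\big(\exp(Z+Y)\big)=\overline{\chi(\exp Z)}\,\phi(Y)\quad,\quad Z\in\fk,\ Y\perp\fk .
\]
Then $f\in C_c^\infty(G)\cap\cH_\chi$, the operator $\pi_{\xi_0}(f)$ is Hilbert--Schmidt, and $\pi_\xi(f)=0$ for every other $\xi\in W$. So $f$ satisfies (\ref{eq:Hardy}) for all $\alpha,\beta>0$, and satisfies (\ref{eq:Beurling}). Last, $\Delta(f)\leq\epsilon\abs{\xi_0}\norm{f}_2^2$. Thus 3, 4 and 5 all fail.
\end{proof}

\subsection{Examples}

We give two families with compact center and curved orbits, and then discuss the constants. Note first that orbits have even dimension, so $\ind\fg-\dim K$ has the parity of $\dim G/K$. Hence, Hardy's theorem holds for every connected nilpotent group with $\dim G/K$ odd.

\subsubsection{The reduced threadlike groups}

Let $n\geq3$, let the non-zero brackets be $[X_n,X_i]=X_{i-1}$ for $2\leq i\leq n-1$, and let $\Lambda=\ZZ X_1$. The center of $G$ is a circle. Since $\fg_{n-1}$ is abelian, the orbits have dimension at most two, and $\ind\fg=n-2$. For $n=3$ this is the reduced Heisenberg group, and Hardy's theorem fails. For $n\geq4$ Hardy's theorem holds, and (\ref{eq:Heisenberg}) holds with constant $(n-3)/4\pi$. The case $n=4$ is the example of Subsection \ref{sub:heuristic}.

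\subsubsection{The reduced unitriangular groups}

Let $G$ be the group of real upper unitriangular $N\times N$ matrices, modulo the integer points of its center. Here $\dim K=1$, and $\ind\fg=\lfloor N/2\rfloor$ \cite{Kirillov}. Thus, Hardy's theorem holds for $G$ if and only if $N\geq4$.

\subsubsection{The constants}

The condition $\alpha\beta>1$ cannot be weakened in general, even for groups with compact center. Suppose that $[\fg,\fg]\subset\fk$, and consider $f(x)=e^{-\pi\alpha\rho(x)^2}$. This is a Gaussian on the vector group $G/K$. Its Fourier transform is a constant multiple of $e^{-\pi\abs{\xi}^2/\alpha}$ at the characters of $G/K$, and vanishes at all other representations. So $f$ satisfies (\ref{eq:Hardy}) with $\beta=1/\alpha$. For example, let $G$ be the free nilpotent group of step two on three generators, modulo a lattice in its center. Then $\dim G/K=3$, and (\ref{eq:Hardy}) has a non-zero solution exactly when $\alpha\beta\leq1$. Similarly, the constant in (\ref{eq:Heisenberg}) is attained by Gaussians when $G=\RR^n$. We do not claim that either constant is optimal for each individual group.

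\end{document}
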